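# Exact metrological capability after a quench: probing quantum phase transitions with arbitrarily hot spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Fisher information (QFI) generated by a sudden quench has been proposed, on numerical grounds, as a probe of quantum phase transitions. The proposal uses a perfectly polarized initial state and does not guarantee that the QFI peaks at the critical point. Here we solve the protocol for finite-range free-fermion spin chains, starting from a thermal product state of any polarization $p>0$. We prove that the mixed-state QFI of the collective spin approaches four times its variance exponentially fast, and we determine its limit. For the XY chain the limit has a closed form, which exceeds the shot-noise bound at criticality however hot the initial state is. Its maximum lies exactly at the critical point if and only if $J_y/J_x\ge-2/(2-p+\sqrt{8+p^2})$. An averaging time $T$ locates the transition to within $O(T^{-1}\ln^6T)$, and a second difference achieves this accuracy even where the peak is misplaced. At high temperature the QFI follows a universal growth curve, whose rate in the Ising chain is also maximal at the critical point.

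## Introduction

Quantum phase transitions (QPTs) organize much of our understanding of many-body systems [1], and the quantum Fisher information (QFI) reveals the multipartite entanglement that accompanies them [2]. Preparing a critical ground state is difficult, however. This has motivated probes based on sudden quenches, which use nonanalytic features of late-time local observables [3–6].

Li, Chu, Zhang and Cai [7] proposed a metrological probe of this kind. A fully polarized state is evolved under the Hamiltonian of interest and sent through an interferometer. In simulations of up to 30 spins, the time-averaged QFI peaks near the quantum critical point (QCP). For the Ising chain with a pure initial state, the stationary QFI had been obtained by Pappalardi *et al.* [8], and the underlying correlations by Sengupta, Powell and Sachdev [9].

The protocol still requires an initial state of zero entropy. Without it, the QFI is no longer a variance. Thermal product states can become useful after an optimized global unitary [10], but this does not tell us what a given short-range Hamiltonian achieves. Ferro and Fagotti [11] made the mixed-state QFI of the order parameter numerically accessible in free-fermion chains and studied it for subsystems (see also Ref. [12]). We know of no exact result for the whole chain quenched from a mixed state, nor of a criterion for the peak to lie at the QCP.

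In this Letter we provide both. Our main result is that the probe works at every finite initial temperature, with a long-time QFI that can be computed exactly. For the XY chain we find the precise range of couplings in which the peak marks the QCP, give a probe that works outside this range, and bound the error at finite size and time. All proofs are in the Supplementary material.

## Quench-interferometric framework at arbitrary polarization

We prepare $N$ spins in the state

$$
\rho_p=\bigotimes_{j=1}^N\frac{1+p\,\sigma_j^z}{2}\propto e^{\beta\hat S_z},\qquad p=\tanh(\beta/2)\in(0,1].
\tag{1}
$$

Ref. [7] treats $p=1$. The state evolves to $\rho(t)=e^{-iHt}\rho_pe^{iHt}$, and a phase is then encoded by $\hat S_x=\sum_j\sigma^x_j/2$. In terms of the eigenvalues $\pi_a$ and eigenvectors of $\rho(t)$, the QFI is [13]

$$
F_Q(t)=2\sum_{a,b}\frac{(\pi_a-\pi_b)^2}{\pi_a+\pi_b}\,|\langle a|\hat S_x|b\rangle|^2 .
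\tag{2}
$$

Initially $F_Q=p^2N$, while every separable state obeys the shot-noise bound $F_Q\le N$ [14]. We write $f(t)$ and $f_{\rm var}(t)$ for the limits of $F_Q/N$ and $4\operatorname{Var}[\hat S_x]/N$ as $N\to\infty$.

We consider the Hamiltonians

$$
H=-B\sum_j\sigma_j^z-\sum_j\sum_{\alpha\ge1}\left(g_\alpha\,\sigma^x_j\sigma^x_{j+\alpha}+g_{-\alpha}\,\sigma^y_j\sigma^y_{j+\alpha}\right)\prod_{j<l<j+\alpha}\sigma^z_l ,
\tag{3}
$$

with finitely many nonzero real $g_\alpha$. Define $g(z)=\sum_\alpha g_\alpha z^\alpha$, $h(z)=B-g(z)$ and $h(e^{ik})=\varepsilon_ke^{i\theta_k}$, so that $2\varepsilon_k\geq 0$ is the quasiparticle energy. Two quantities control the dynamics:

$$
m(z)=\frac{h(z)+h(1/z)}{2h(1/z)}=\sum_nm_nz^n\quad(|z|=1),\qquad
\Lambda=\frac2\pi\int_{-\pi}^{\pi}|\varepsilon_k'|\sin^2\theta_k\,dk .
\tag{4}
$$

The rate $\Lambda$ is positive unless the band is flat or $g(z)\equiv g(1/z)$, in which case no pairs are created. Throughout, $B$ lies in a compact interval $I$ on which $\Lambda>0$. The positive constants $C,c$ may depend on the couplings, $I$ and $p$, but on nothing else.

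**Theorem 1.** *For every $p\in(0,1]$,*

$$
0\le f_{\rm var}(t)-f(t)\le Ce^{-ct},
\tag{5}
$$

$$
f_\infty:=\lim_{t\to\infty}f(t)=1+2\sum_{r\ge1}p^r\,G_r,\qquad G_r=\det\left[-m_{l-j+1}\right]_{j,l=1}^{r}.
\tag{6}
$$

At $t=0$ only a fraction $p^2$ of the variance is metrologically useful. Equation (5) says that the quench makes all of it useful, although the entropy stays extensive. A global measurement of $\hat S_x$ therefore gives the late-time QFI at any temperature.

The mechanism is the emission of quasiparticle pairs [15]. The operator $\sigma^x_j$ flips the sign of all fermions on one side of site $j$. Each pair that straddles this site makes the flipped state more distinguishable from the original, and the number of such pairs grows linearly in time.

## Probing QPTs by the stationary QFI

The XY chain has $g_1=J_x$ and $g_{-1}=J_y$. We take $J_x>|J_y|$ and $B>0$, so that $\Lambda>0$ and the QCP is at $B_c=J_x+J_y$. Set

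$$
\eta=\frac{J_y}{J_x},\qquad u=\frac{p(1+\eta)}2,\qquad x=\frac B{B_c}.
$$

For $B\ge B_c$, define $y\in(0,1]$ by $B=J_x/y+J_yy$.

**Theorem 2.** *For the XY chain and every $p\in(0,1]$,*

$$
f_\infty=
\begin{cases}
\eta+\dfrac{(1-\eta)(1-u^2)}{1-2ux+u^2}, & B\le B_c,\\[3mm]
1+2\,\dfrac{1-\eta}{1+\eta}\,\dfrac{1-\eta^2y^2}{1-\eta y^2}\,\dfrac{uy}{1-uy}, & B\ge B_c .
\end{cases}
\tag{7}
$$

*The slope of $f_\infty$ drops discontinuously at $B_c$. The function has a unique maximum, which lies at $B_c$ if and only if*

$$
\frac{J_y}{J_x}\ge-\eta_p,\qquad \eta_p=\frac{2}{2-p+\sqrt{8+p^2}} .
\tag{8}
$$

*Otherwise the maximum lies inside the paramagnetic phase.*

At the QCP, Eq. (7) gives

$$
f_\infty(B_c)=1+\frac{2p(1-\eta^2)}{2-p(1+\eta)}>1 .
\tag{9}
$$

The critical quench thus beats the shot-noise bound, and certifies entanglement, for every $p>0$. For the Ising chain the peak value is $(2+p)/(2-p)$. The special case $p=1$, $J_y=0$ of Eq. (7) is the known result [8,9].

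The threshold $\eta_p$ decreases from $1/2$ for a pure state to $\sqrt2-1$ as $p\to0$. Criterion (8) holds for the couplings $J_y/J_x=0,\,0.4,\,0.8$ simulated in Ref. [7], but not throughout the range $J_x>|J_y|$. The failure can be large. For $p=1$ and $J_y=-0.8J_x$, the peak is at $B\approx1.17J_x$, whereas $B_c=0.2J_x$.

The kink is more robust than the peak. It arises when a pole of $m(z)$ crosses the unit circle, the mechanism known for local observables [4,5]. It persists at any interaction range.

**Theorem 3.** *Let $0<p<1$. For any chain (3), $f_\infty$ is analytic in $B$ wherever $h$ has no zero on the unit circle. Suppose that at $B_c=g(1)$ the only such zero is a simple zero at $z=1$. Then the slope of $f_\infty$ drops discontinuously at $B_c$ for all $p<1-1/\sqrt2$. It is discontinuous for all $p\in(0,1)$ apart from isolated values.*

## Probing QPTs by the growth of the QFI

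For small $p$, the stationary peak exceeds the background by only $O(p)$. The approach to stationarity carries a much larger signal.

**Theorem 4.** *For any chain (3) and any $\tau>0$, uniformly in $B\in I$,*

$$
\lim_{p\to0}f(\tau/p^2)=\Phi(\Lambda\tau),\qquad
\Phi(s)=1-\int_{-\infty}^{\infty}\frac{e^{-s(1+4\varphi^2)/2}}{\cosh\pi\varphi}\,d\varphi .
\tag{10}
$$

*For the Ising chain with $J_x=J$,*

$$
\Lambda=\frac{16J}{3\pi}\,\min\left(\frac BJ,\frac{J^2}{B^2}\right).
\tag{11}
$$

The function $\Phi$ is independent of the model and increases strictly from 0 to 1. Hence, at every rescaled time $\tau$, the limiting QFI of the Ising chain has a cusp maximum exactly at $B=J$. Its contrast stays finite as the initial temperature diverges.

## Locating the critical point with finite resources

For an XY ring of $N$ spins, let $\overline f(B)=(NT)^{-1}\int_0^TF_Q(t)\,dt$. Let $B_c$ lie in the interior of $I\subset(0,\infty)$.

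**Theorem 5.** *There is a constant $C_0$ such that, for $T\ge2$ and $N\ge C_0T$,*

$$
\sup_{B\in I}|\overline f(B)-f_\infty(B)|\le\delta_T:=C\,\frac{\ln^6T}{T}.
\tag{12}
$$

*For large $T$ it follows that:*

*(a) If $J_y/J_x>-\eta_p$, every maximizer of $\overline f$ on $I$ is within $O(\delta_T)$ of $B_c$.*

*(b) For any $J_x>|J_y|$, every maximizer of $2\overline f(B)-\overline f(B+w)-\overline f(B-w)$ is within $w$ of $B_c$, where $w$ is a suitable constant multiple of $\delta_T$ and $B\pm w\in I$.*

*The same statements hold with $F_Q$ replaced by $4\operatorname{Var}[\hat S_x]$.*

The peak survives weak breaking of integrability. The ANNNI chain of Ref. [7] adds $\kappa\sum_j\sigma^x_j\sigma^x_{j+2}$ to the Ising chain. For $|\kappa|\le1/2$ this increases the error in Eq. (12) by at most $C|\kappa|T^2(T+|\ln|\kappa||)$. With $T=|\kappa|^{-1/4}$ and $\kappa\to0$, the peak therefore lies within $O(|\kappa|^{1/4}|\ln|\kappa||^6)$ of $B=J$, for every $p>0$.

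## Conclusion & outlook

We have turned the QFI peak after a quench into an exact statement for free-fermion chains and removed the need for a pure initial state. Any nonzero polarization suffices to locate the XY transition and to exceed the shot-noise bound there. We have also found exactly when the peak misses the transition, and shown that the kink still identifies it.

Several questions remain open. Our ANNNI estimate does not resolve the $O(\kappa)$ shift of the QCP. Exact coincidence should not be expected there, since mean-field theory for a related quench separates the dynamical and equilibrium critical points at that order [5]. We do not treat times beyond finite-size revivals, where other QFI peaks occur [16]. Finally, although the variance reveals the late-time QFI of a hot probe, we have not identified a simple phase readout that attains it.

# Supplementary material

## I. The Thermodynamic Limit of the QFI

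For $p=1$ the state is pure and $F_Q=4\operatorname{Var}[\hat S_x]$. For $p<1$ we use the identity of Ferro and Fagotti [11]:

$$
F_Q=\sum_{i,j}\left[\operatorname{Tr}\rho\,\sigma_i^x\sigma_j^x-\int\frac{R_{ij}(\varphi)}{\cosh\pi\varphi}\,d\varphi\right],\qquad
R_{ij}(\varphi)=\operatorname{Tr}\rho^{\frac12+i\varphi}\sigma^x_i\,\rho^{\frac12-i\varphi}\sigma^x_j,
\tag{S.1}
$$

where $\rho=\rho(t)$. It follows from Eq. (2) and $\int e^{i\varphi s}\operatorname{sech}(\pi\varphi)\,d\varphi=\operatorname{sech}(s/2)$. Each $R_{ij}$ is real. In the eigenbasis of $\rho$, the sum $\sum_{ij}R_{ij}(\varphi)$ consists of nonnegative terms multiplied by $\varphi$-dependent phases. Thus

$$
\Big|\sum_{ij}R_{ij}(\varphi)\Big|\le\sum_{ij}R_{ij}(0).
\tag{S.2}
$$

Move the time evolution onto the operators. By the Lieb–Robinson bound [17], there is a $V$ such that $\sigma^x_j(t)$ is within $Ce^{Vt-\ell}$ in norm of the operator evolved with $H$ restricted to $[j-\ell,j+\ell]$. That operator is odd under $\Pi=\prod_j\sigma_j^z$.

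By Hölder's inequality, both traces in Eq. (S.1) are bounded by the product of the norms of the two operators. Both vanish for odd operators with disjoint supports, because $\rho_p$ is a product state that commutes with $\Pi$. Therefore

$$
|\operatorname{Tr}\rho\,\sigma_i^x\sigma_j^x|,\ |R_{ij}(\varphi)|\le Ce^{Vt-|i-j|/2}.
\tag{S.3}
$$

So $f$ and $f_{\rm var}$ exist and are the same for open chains and rings. On a ring, take $\ell=N/4$ for distances up to $N/4$ and use Eq. (S.3) beyond. This gives

$$
|F_Q/N-f(t)|\le CNe^{Vt-N/8},
\tag{S.4}
$$

and likewise for the variance. Writing $R_j$ for the bulk limit of $R_{0j}$, we have

$$
f_{\rm var}-f=\int\frac{d\varphi}{\cosh\pi\varphi}\sum_jR_j(\varphi).
\tag{S.5}
$$

These bounds also hold for the ANNNI chain. By Duhamel's formula and the Lieb–Robinson bound, the $\kappa$ term changes $\sigma_j^x(t)$ by at most $C|\kappa|(1+t)^2$. We bound the change of each term in Eq. (S.1) by the smaller of this and Eq. (S.3). Summing over distances, $f$ changes by at most $C|\kappa|(1+t)^2(1+t+|\ln|\kappa||)$, as used in the main text.

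## II. Ballistic Growth of Correlations across a Cut

We work on an open chain and send both ends to infinity at fixed $t$. Following the standard treatment [18,19], introduce the Majorana operators

$$
a_j=\Big(\prod_{l<j}\sigma^z_l\Big)\sigma^x_j,\qquad b_j=\Big(\prod_{l<j}\sigma^z_l\Big)\sigma^y_j ,
$$

denoted collectively by $\gamma_\mu$. Then $H=-i\sum_{jl}h_{l-j}\,b_ja_l$, where $h(z)=\sum_nh_nz^n$.

The state $\rho(t)$ is Gaussian, with $\langle i\gamma_\mu\gamma_\nu\rangle=p\,\Gamma_{\mu\nu}(t)$ for $\mu\ne\nu$. The matrix $\Gamma$ is antisymmetric, orthogonal and independent of $p$. In momentum space, in the basis $(a,b)$,

$$
\Gamma_k(t)=e^{M_kt}(-i\sigma^y)e^{-M_kt},\qquad M_k=2i\varepsilon_k\,\mathbf n_k\cdot\boldsymbol\sigma,\qquad \mathbf n_k=(-\sin\theta_k,\cos\theta_k,0).
$$

Hence $\Gamma_k(t)=-i\,\mathbf s_k(t)\cdot\boldsymbol\sigma$, with

$$
\mathbf s_k(t)=\cos\theta_k\,\mathbf n_k+\sin\theta_k\,\mathbf e_k(t).
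\tag{S.6}
$$

Here $\mathbf e_k(t)$ is the vector $(\cos\theta_k,\sin\theta_k,0)$ rotated about $\mathbf n_k$ by the angle $-4\varepsilon_kt$.

For a set $\mathcal A$ of Majorana operators, define

$$
\mathcal N_{\mathcal A}=\sum_{\mu\in\mathcal A,\,\nu\notin\mathcal A}\Gamma_{\mu\nu}^2 .
$$

Let $L_j$ contain $a_j$ and all Majorana operators on sites $l<j$. Let $\mathcal A_r=\{b_0,a_1,b_1,\dots,b_{r-1},a_r\}$. Up to phases, $\sigma_j^x$ is the product over $L_j$, and $\sigma_0^x\sigma_r^x$ is the product over $\mathcal A_r$.

**Lemma 1.** *Uniformly in $B\in I$, we have $\mathcal N_{L_0}(t)/t\to\Lambda$ as $t\to\infty$, and $\mathcal N_{\mathcal A_r}(t)\ge c\min(r,t)-C$.*

*Proof.* Let $w_n=|\hat{\mathbf s}_n|^2$, where $\hat{\mathbf s}_n$ are the Fourier coefficients of $\mathbf s_k(t)$. This is a symmetric probability distribution on the integers. The $2\times2$ block of $\Gamma$ at distance $n$ has squared Frobenius norm $2w_n$.

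The rows of $\Gamma$ are unit vectors, so adding or removing one element of $\mathcal A$ changes $\mathcal N_{\mathcal A}$ by at most 1. Comparison with sets of whole sites gives

$$
\Big|\mathcal N_{L_0}-\sum_n|n|w_n\Big|\le1,\qquad
\Big|\mathcal N_{\mathcal A_r}-2\sum_n\min(|n|,r)w_n\Big|\le2 .
\tag{S.7}
$$

We find the limiting law of $n/t$ by Fourier analysis, as is done for quantum walks [20]. By Eq. (S.6) and dominated convergence,

$$
\sum_nw_ne^{in\chi/t}=\int\frac{dk}{2\pi}\,\mathbf s_k\cdot\mathbf s_{k+\chi/t}\ \longrightarrow\ \int\frac{dk}{2\pi}\left[\cos^2\theta_k+\sin^2\theta_k\cos(4\chi\varepsilon'_k)\right].
$$

Moreover $\sum_nn^2w_n=\int|\partial_k\mathbf s_k|^2dk/2\pi\le Ct^2$, because $\|\partial_ke^{M_kt}\|\le t\|\partial_kM_k\|$. The first absolute moment of $n/t$ therefore converges, and its limit is $\Lambda$.

The same argument applies along any convergent sequence of fields, since $\varepsilon_k$ and $e^{i\theta_k}$ are jointly smooth in $(k,B)$ away from the zeros of $h$. As $\Lambda$ is continuous in $B$, the convergence is uniform on $I$.

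Finally, the two moment estimates and the Paley–Zygmund inequality give $\sum_{|n|\ge ct}w_n\ge c$ for large $t$. Equation (S.7) then yields the second claim, with short times absorbed in $C$. ∎

## III. Convergence of the QFI to the Variance

Let $p<1$, $q=\sqrt{1-p^2}$ and $\lambda_\varphi=p^2+q^2\sin^2(\beta\varphi)$.

**Lemma 2.** *For all $j$ and $\varphi$, $|R_j(\varphi)|\le\lambda_\varphi^{|j|/2}$. For $|\beta\varphi|<\pi/2$,*

$$
\exp\left[-\frac{\lambda_\varphi\,\mathcal N_{L_0}}{2(1-\lambda_\varphi)}\right]\le R_0(\varphi)\le\exp\left[-\frac{\lambda_\varphi\,\mathcal N_{L_0}}2\right].
\tag{S.8}
$$

*Proof.* We use the canonical purification on a finite open chain. Regard operators $X$ as vectors with the Hilbert–Schmidt inner product. The maps

$$
\omega_\mu X=\gamma_\mu X,\qquad \tilde\omega_\mu X=i\,\Pi X\Pi\,\gamma_\mu
$$

form a doubled set of Majorana operators. The identity operator is annihilated by every $\omega_\mu+i\tilde\omega_\mu$, so it is a Gaussian vector. The unit vector $W=\rho^{1/2-i\varphi}$ is obtained from it by applying the exponential of a quadratic form in $\omega$. It is therefore a pure Gaussian state.

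Its covariance matrix is

$$
\Omega=\begin{pmatrix}p\Gamma&-qO\\ qO^{T}&-p\Gamma\end{pmatrix},\qquad O=\cos(\beta\varphi)\,\mathbb 1+\sin(\beta\varphi)\,\Gamma .
\tag{S.9}
$$

At $t=0$ this is a single-site calculation, using $\langle i\omega_\mu\tilde\omega_\nu\rangle=-\operatorname{Tr}W^\dagger\gamma_\mu W\gamma_\nu$. Time evolution rotates both sets of operators by the same orthogonal matrix, so the form is preserved. The matrix $\Omega$ is orthogonal.

Up to a phase, $R_{0j}=\operatorname{Tr}W^\dagger\sigma_0^xW\sigma_j^x$ is the expectation of the product of the $\omega_\mu$ with $\mu\in L_0$ and the $\tilde\omega_\mu$ with $\mu\in L_j$. By Wick's theorem, $R_{0j}^2$ equals the corresponding principal minor of $\Omega$.

Suppose $j\ne0$. There are $2|j|$ indices $\mu$ for which exactly one of $\omega_\mu,\tilde\omega_\mu$ is included. Each such row of the minor omits an entry $\pm q\cos\beta\varphi$, so its squared norm is at most $1-q^2\cos^2\beta\varphi=\lambda_\varphi$. All other rows have norm at most 1. Hadamard's inequality gives $R_{0j}^2\le\lambda_\varphi^{|j|}$.

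For $j=0$, the four blocks of the minor are polynomials in the restriction $\Gamma_L$ of $\Gamma$ to $L_0$, so they commute. Let $E$ be the block of $\Gamma$ between $L_0$ and its complement. Orthogonality gives $-\Gamma_L^2=\mathbb 1-EE^T$, and hence

$$
R_{00}^2=\det\left(q^2\cos^2(\beta\varphi)\,\mathbb 1-\lambda_\varphi\Gamma_L^2\right)=\det\left(\mathbb 1-\lambda_\varphi EE^T\right).
\tag{S.10}
$$

Here $\|E\|\le1$ and $\operatorname{Tr}EE^T=\mathcal N_{L_0}$. For $|\beta\varphi|<\pi/2$ we have $\lambda_\varphi<1$, so $R_{00}$ does not vanish. It is positive at $\varphi=0$, and therefore on this whole interval. Equation (S.8) follows from $-s/(1-\lambda_\varphi)\le\ln(1-s)\le-s$ for $0\le s\le\lambda_\varphi$.

All bounds pass to the infinite chain. At fixed $t$, the entries of $\Gamma$ converge and decay exponentially off the diagonal, uniformly in $N$. ∎

**Proof of Theorem 1.** The Cauchy–Schwarz inequality and translation invariance give $|R_j(0)|\le R_0(0)$. Combining this with Lemma 2 at $\varphi=0$ yields $|R_j(0)|\le p^{|j|/2}R_0(0)^{1/2}$. Equations (S.2), (S.5) and (S.8) then give

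$$
0\le f_{\rm var}-f\le\frac{1+\sqrt p}{1-\sqrt p}\;e^{-p^2\mathcal N_{L_0}(t)/4}.
\tag{S.11}
$$

The lower bound is the general inequality $F_Q\le4\operatorname{Var}$. With Lemma 1, this proves Eq. (5).

Now let $p\le1$. By Wick's theorem, $\langle\sigma_0^x\sigma_r^x\rangle=p^rG_r(t)$, where $G_r(t)=(-1)^r\operatorname{Pf}\Gamma_{\mathcal A_r}$. Thus $f_{\rm var}=1+2\sum_{r\ge1}p^rG_r(t)$. If $E_r$ is the block between $\mathcal A_r$ and its complement, then

$$
G_r(t)^4=\det(\mathbb 1-E_rE_r^T)\le e^{-\mathcal N_{\mathcal A_r}} .
$$

We use this with Lemma 1 for $r\le4Vt$, and Eq. (S.3) at $p=1$ for $r>4Vt$. The result is

$$
|G_r(t)|\le Ce^{-cr}\qquad\text{for all }t\ge0,\ B\in I .
\tag{S.12}
$$

Since $\varepsilon_k^2$ is a nonconstant trigonometric polynomial, $\varepsilon_k'$ vanishes at finitely many points. By the Riemann–Lebesgue lemma, the second term of Eq. (S.6) drops out of each entry of $\Gamma(t)$ as $t\to\infty$.

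The limit $\Gamma^\infty$ has no $aa$ or $bb$ entries. Its $ba$ block has symbol $\cos\theta_k\,e^{i\theta_k}=m(e^{ik})$, so $\Gamma^\infty_{b_ja_l}=m_{l-j}$. Because $\sigma^x_j\sigma^x_{j+1}=-ib_ja_{j+1}$, the Pfaffian tends to the determinant $G_r$. Equation (S.12) justifies summing the limits, which proves Eq. (6). ∎

## IV. The Stationary QFI of the XY Chain

Put $\mu=(1+\eta)/2$, so that $u=p\mu$ and

$$
m(z)=\mu\,\frac{1-2xz+z^2}{1-2\mu xz+\eta z^2}.
$$

*(A) Ferromagnetic phase.* For $0\le x<1$ we have $|\eta|<1$ and $2\mu x<1+\eta$, so both zeros of the denominator lie outside the unit disc. Then $m_n=0$ for $n<0$, and $m_0=\mu$. The matrix in Eq. (6) is of Hessenberg form. Expanding along its first row gives the recursion for the reciprocal of a power series (Wronski's formula):

$$
1+\sum_{r\ge1}G_r\,(z/\mu)^r=\frac{\mu}{m(z)}=\mu+(1-\mu)\frac{1-z^2}{1-2xz+z^2}.
$$

Therefore

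$$
G_r=(1-\eta)\,\mu^r\cos(r\arccos x),\qquad r\ge1 .
\tag{S.13}
$$

*(B) Paramagnetic phase.* For $x>1$ the denominator factorizes as $(1-z/y)(1-\eta yz)$. The symbol of the matrix in Eq. (6) becomes

$$
-\frac{m(z)}z=\frac{\mu y\,\psi(1/z)}{1-\eta yz},\qquad \psi(s)=\frac{1-2xs+s^2}{1-ys}.
$$

The function $\psi$ is analytic on the closed unit disc, with $\psi(0)=1$. From each column except the first, subtract $\eta y$ times the original preceding column. The matrix becomes lower triangular. Its first diagonal entry is $\mu y\,\psi(\eta y)$ and the others equal $\mu y$. Using $2\mu x=1/y+\eta y$, we obtain

$$
G_r=\psi(\eta y)(\mu y)^r=\frac{1-\eta}{1+\eta}\,\frac{1-\eta^2y^2}{1-\eta y^2}\,(\mu y)^r .
\tag{S.14}
$$

Since $|m|\le1$ on the circle, each $G_r$ is continuous in $B$ by dominated convergence. This covers $x=1$. Summing Eqs. (S.13) and (S.14) with weights $p^r$ gives Eq. (7).

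*(C) Position of the maximum.* The first branch of Eq. (7) increases strictly with $x$. On the second branch, $y$ decreases with $B$, and

$$
y\,\partial_y\ln(f_\infty-1)=\frac1{1-uy}+\frac{2\eta(1-\eta)y^2}{(1-\eta y^2)(1-\eta^2y^2)} .
\tag{S.15}
$$

For $\eta\ge0$ this is positive, so the maximum is at $B_c$. For $\eta<0$ it equals $[1-Y(y)]/(1-uy)$, where

$$
Y(y)=\frac{2|\eta|(1+|\eta|)\,y^2(1-uy)}{(1+|\eta|y^2)(1-\eta^2y^2)} .
$$

Because $u\le(1-|\eta|)/2$,

$$
y\,\partial_y\ln Y\ge2-\frac u{1-u}-\frac{2|\eta|}{1+|\eta|}\ge1 .
$$

So $Y$ increases strictly from $Y(0)=0$. If $Y(1)\le1$, the second branch decreases strictly with $B$. If $Y(1)>1$, it has a unique maximum at the root of $Y(y)=1$, which corresponds to $B>B_c$. The condition $Y(1)\le1$ reads $1-(2-p)|\eta|-(1+p)\eta^2\ge0$, which is Eq. (8).

*(D) The kink.* The one-sided slopes at $x=1$ are

$$
\partial_xf_\infty\big|_-=\frac{2(1-\eta)u(1+u)}{(1-u)^3},\qquad
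\partial_xf_\infty\big|_+=-\frac{2(1+\eta)u}{1-u}\left[\frac1{1-u}+\frac{2\eta}{1-\eta^2}\right].
$$

Their difference is

$$
\frac{2u}{1-u}\left[\frac{(1-\eta)(1+u)}{(1-u)^2}+\frac{1+\eta}{1-u}+\frac{2\eta}{1-\eta}\right]\ge\frac{4u}{(1-u)(1-\eta)}>0 .
\tag{S.16}
$$

This proves Theorem 2. ∎

## V. The Kink for Arbitrary Finite Range

Suppose $h$ has no zero on the circle. Then $m$ is analytic in $B$, and $|m|\le1$ on the circle for real $B$. In a small complex neighborhood we have $p\sup|m|<1$. Since $|G_r|\le(\sup|m|)^r$, the series (6) converges uniformly there and is analytic.

Now let $B=B_c+\epsilon$, and write $g'=g'(1)\ne0$. Choose $d>0$ so small that $p<1-d$ and that, at $B_c$, the only zero of $h(1/z)$ in the annulus $1-d\le|z|\le1+d$ is $z=1$. For small $\epsilon$, this zero moves to the real point $\zeta=1-\epsilon/g'+O(\epsilon^2)$. The residue of $m$ there is $\epsilon/g'+O(\epsilon^2)$. Shrinking the contour gives

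$$
m_n=\oint_{|z|=1-d}\frac{m(z)\,dz}{2\pi i\,z^{n+1}}+\mathbf 1_{\zeta<1}\,\zeta^{-n-1}\operatorname{Res}_{\zeta}m .
$$

The integral is analytic in $B$. Hence $\partial_Bm_n$ jumps by $1/|g'|$ at $B_c$, independently of $n$.

On either side, $|\partial_Bm_n|\le C(1+|n|)(1-d)^{-|n|}$. The matrix in Eq. (6) is a contraction, so its adjugate has norm at most 1. We may therefore differentiate the series term by term, obtaining

$$
\partial_Bf_\infty\big|_+-\partial_Bf_\infty\big|_-=-\frac2{|g'|}\sum_{r\ge1}p^rK_r .
\tag{S.17}
$$

Here $K_r$ is the sum of all entries of the adjugate at $B_c$, so $K_1=1$ and $|K_r|\le r$. The series is at least $2p-p/(1-p)^2$, which is positive for $p<1-1/\sqrt2$. As a nonzero power series, it has only isolated zeros in $(0,1)$. This proves Theorem 3. ∎

## VI. The High-Temperature Growth Curve

Let $p\to0$ with $t=\tau/p^2$. Since $|G_r(t)|\le1$, we have $|f_{\rm var}-1|\le2p/(1-p)\to0$.

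At fixed $\varphi$, $\lambda_\varphi/p^2\to1+4\varphi^2$. Lemmas 1 and 2 then give

$$
R_0(\varphi)\to e^{-\Lambda\tau(1+4\varphi^2)/2},\qquad\sum_{j\ne0}|R_j(\varphi)|\le\frac{2\sqrt{\lambda_\varphi}}{1-\sqrt{\lambda_\varphi}}\to0,
$$

uniformly on $I$. By Eq. (S.2) and Lemma 2, $|\sum_jR_j(\varphi)|\le(1+p)/(1-p)$ for every $\varphi$. Dominated convergence in Eq. (S.5) yields Eq. (10).

For the Ising chain, $\varepsilon_k$ increases on $[0,\pi]$ from $\varepsilon_-=|J-B|$ to $\varepsilon_+=J+B$. Changing the integration variable to $\varepsilon$ gives

$$
\Lambda=\frac4\pi\int_{\varepsilon_-}^{\varepsilon_+}\frac{(\varepsilon^2-\varepsilon_-^2)(\varepsilon_+^2-\varepsilon^2)}{4B^2\varepsilon^2}\,d\varepsilon=\frac{2(\varepsilon_+-\varepsilon_-)^3}{3\pi B^2}.
$$

This is Eq. (11), and Theorem 4 follows. ∎

## VII. Finite Averaging Time and Finite Size

An overline denotes the average over $[0,T]$. Put $\Delta=J_x-J_y>0$. By Eq. (S.6), every entry of $D(t)=\Gamma(t)-\Gamma^\infty$ is a sum of two integrals

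$$
P(t)=\int A(k)\,e^{\pm4i\varepsilon_kt}\,dk,\qquad |A(k)|\le C|\sin\theta_k| ,
$$

with $C$ independent of the entry.

*(A) First and second moments.* Since $\varepsilon_k\ge\Delta|\sin k|$,

$$
|\overline P|\le C\int\min\left(1,\frac1{T\varepsilon_k}\right)dk\le C\,\frac{\ln T}T .
\tag{S.18}
$$

Let $\nu$ be the image of the measure $|\sin\theta_k|\,dk$ under $k\mapsto\varepsilon_k$. Bounding the indicator of $[0,T]$ by $e^{1-|t|/T}$ gives

$$
\overline{|P|^2}\le C\iint\frac{\nu(d\varepsilon)\,\nu(d\varepsilon')}{1+T^2(\varepsilon-\varepsilon')^2}.
\tag{S.19}
$$

With $\xi=\cos k$, we have $\varepsilon^2=Q(\xi)=(B-B_c\xi)^2+\Delta^2(1-\xi^2)$. The density of $\nu$ is a sum of at most two terms $4\Delta/|Q'(\xi)|$.

The function $Q$ vanishes only at $B=B_c$, $\xi=1$, where $Q'=-2\Delta^2$. By compactness, $\varepsilon+|Q'|\ge c$ on $I\times[-1,1]$. If $J_y=0$, then $|Q'|=2BB_c$ is bounded below.

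If $J_y\neq0$, let $Q_*$ be the extremal value of the quadratic $Q$, and put $\varepsilon_*=\sqrt{\max(Q_*,0)}$. Then

$$
Q'^2=16|J_xJ_y|\,|\varepsilon^2-Q_*|\ge16|J_xJ_y|\,\varepsilon\,|\varepsilon-\varepsilon_*| .
$$

Wherever $|Q'|<c/2$ we have $\varepsilon>c/2$. So in all cases $\nu$ has bounded support and density at most $C(1+|\varepsilon-\varepsilon_*|^{-1/2})$. The autocorrelation of this density at separation $s$ is at most $C(1+|\ln|s||)$. Equation (S.19) therefore gives

$$
\overline{|P|^2}\le C\,\frac{\ln T}T .
\tag{S.20}
$$

*(B) Summing the correlations.* Expand $\operatorname{Pf}(\Gamma^\infty+D)_{\mathcal A_r}$ to first order in $D$. Every matrix on the segment from $\Gamma^\infty$ to $\Gamma(t)$ is a contraction. The first and second derivatives of the Pfaffian are sub-Pfaffians up to sign, so they are bounded by 1.

The linear term has $O(r^2)$ contributions with time-independent coefficients, each controlled by Eq. (S.18). The remainder has $O(r^4)$ contributions, each controlled by Eq. (S.20) and the Cauchy–Schwarz inequality. Hence

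$$
|\overline{G_r(t)}-G_r|\le Cr^4\,\frac{\ln T}{T} .
$$

We use this for $r\le C\ln T$ and Eq. (S.12) for larger $r$, which gives a total error of at most $C\ln^6T/T$. The time average of Eq. (5) contributes $O(1/T)$. So does Eq. (S.4) when $N\ge C_0T$ with $C_0=16\max(V,1)$. This proves Eq. (12) for both the QFI and the variance.

*(C) Locating the QCP.* If $\eta>-\eta_p$, the left slope at $B_c$ is strictly positive and the right slope is strictly negative. Both branches are strictly monotone, so

$$
f_\infty(B_c)-f_\infty(B)\ge c\,|B-B_c|\qquad\text{on }I .
$$

A maximizer of $\overline f$ therefore satisfies $c|B-B_c|\le2\delta_T$, which proves (a).

For (b), let $s_0>0$ be the drop of $\partial_Bf_\infty$ at $B_c$, given by Eq. (S.16) divided by $B_c$. Each branch of Eq. (7) is twice continuously differentiable up to $B_c$. The second difference of $\overline f$ is thus at least $s_0w-Cw^2-4\delta_T$ at $B_c$. It is at most $Cw^2+4\delta_T$ wherever $|B-B_c|\ge w$. For $w=16\delta_T/s_0$ and large $T$, the first bound exceeds the second. This proves Theorem 5. ∎

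## References

1. S. Sachdev, *Quantum Phase Transitions* (Cambridge University Press, 2011).
2. P. Hauke, M. Heyl, L. Tagliacozzo and P. Zoller, Nat. Phys. **12**, 778 (2016).
3. S. Bhattacharyya, S. Dasgupta and A. Das, Sci. Rep. **5**, 16490 (2015).
4. S. Roy, R. Moessner and A. Das, Phys. Rev. B **95**, 041105(R) (2017).
5. P. Titum, J. T. Iosue, J. R. Garrison, A. V. Gorshkov and Z.-X. Gong, Phys. Rev. Lett. **123**, 115701 (2019).
6. A. Haldar, K. Mallayya, M. Heyl, F. Pollmann, M. Rigol and A. Das, Phys. Rev. X **11**, 031062 (2021).
7. X. Li, Y. Chu, S. Zhang and J. Cai, *Quantum metrological capability as a probe for quantum phase transition*, arXiv:2408.09783.
8. S. Pappalardi, A. Russomanno, A. Silva and R. Fazio, *Multipartite entanglement after a quantum quench*, J. Stat. Mech. (2017) 053104.
9. K. Sengupta, S. Powell and S. Sachdev, Phys. Rev. A **69**, 053616 (2004).
10. L. J. Fiderer, J. M. E. Fraïsse and D. Braun, Phys. Rev. Lett. **123**, 250502 (2019).
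11. F. Ferro and M. Fagotti, *Kicking quantum Fisher information out of equilibrium*, arXiv:2503.21905.
12. V. Marić, F. Ferro and M. Fagotti, arXiv:2411.04089.
13. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
14. L. Pezzè and A. Smerzi, Phys. Rev. Lett. **102**, 100401 (2009).
15. P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
16. J. Chen, R. Costa de Almeida and H. Weimer, arXiv:2506.13898.
17. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
18. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); E. Barouch, B. M. McCoy and M. Dresden, Phys. Rev. A **2**, 1075 (1970).
19. P. Calabrese, F. H. L. Essler and M. Fagotti, J. Stat. Mech. (2012) P07022.
20. G. Grimmett, S. Janson and P. F. Scudo, Phys. Rev. E **69**, 026119 (2004).
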